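\documentclass[nofootinbib,aps]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\hh}{{\cal H}}
\newcommand{\area}{{\cal A}}
\newcommand{\mm}{{\cal M}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Quantum Geometry at Finite Level:\\
Intertwiners as Representations of $U_q(\so(2N))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Loop Quantum Gravity, the $\SU(2)$ intertwiners with $N$ legs and fixed total area carry a representation of $\u(N)$. This structure has been deformed to real $q$, while the case of a root of unity, which governs the Turaev--Viro model and Chern--Simons horizons, was left open. We solve it for every level $k$ and every $N\ge2$. The $\SU(2)_k$ intertwiners with all possible spins form a single unitary irreducible representation of the \emph{compact} quantum group $U_q(\so(2N))$, $q=e^{i\pi/(k+2)}$, whose highest weight is $k$ times a half-spin weight. Each area eigenspace is irreducible under $U_q(\lu(N))$, with a Young diagram that we determine at all areas. We show that these algebras generate all gauge-invariant observables, that their quantum Weyl group exchanges the punctures, and that the genus of the surface enters only through explicit multiplicities.
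\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Loop Quantum Gravity (LQG), the elementary region of space is a vertex of a spin network. A vertex with $N$ legs is described by an $\SU(2)$ intertwiner, and can be pictured as a closed surface made of $N$ patches. Girelli and Livine \cite{GL} wrote each leg as a pair of harmonic oscillators and let the spins vary at fixed total area. They found that the invariant operators close a $\lu(N)$ algebra. They proposed to read it as a discrete version of the diffeomorphisms of the surface, and asked for an extension to other topologies.

This picture, an instance of Howe duality \cite{howe}, has since been sharpened in three steps. First, Freidel and Livine proved that the intertwiners of area $J$ form the irreducible representation $[J,J,0,\dots,0]$ of $\U(N)$ \cite{FL1}. Second, operators that change the area were added \cite{FL2}, and the resulting algebra was identified as the non-compact $\so^*(2N)$ \cite{GS}. Third, in order to include a cosmological constant, Dupuis and Girelli deformed the $\lu(N)$ structure \cite{DG}, and Bonzom, Dupuis, Girelli and Pan deformed $\so^*(2N)$ \cite{BDGP}. Both of these works take $q$ real.

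By Jones' theorem \cite{jones,wenzl}, there is only one other family of deformed spin networks with a positive scalar product, namely $q=e^{i\pi/(k+2)}$ with $k$ a positive integer. It is the family used in the Turaev--Viro model \cite{TV} and in the $\SU(2)$ Chern--Simons description of black hole horizons \cite{ENP}. Its $\U(N)$ structure is left as a problem in \cite{DG}. Four-valent intertwiners with fixed spins have been studied at these values of $q$ in \cite{HHP}. The obstacle is that the spins are bounded by $k/2$ and the tensor product is truncated, so that a leg is no longer a pair of oscillators. Once the area exceeds $k$, even the highest weight state of \cite{FL1} does not exist.

Here we show that the whole structure survives, in a new form. Let $\hh_s$ be the space of $N$ legs, with all allowed spins, recoupled to the total spin $s/2$. The intertwiners are the case $s=0$. We obtain the following results for all $k\ge1$ and $N\ge2$.
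\begin{itemize}
\item Each $\hh_s$ is a unitary irreducible representation of the compact form of $U_q(\so(2N))$. This algebra generates every gauge-invariant operator (Theorem 1).
\item Each area eigenspace of $\hh_s$ is irreducible under $U_q(\lu(N))$. For intertwiners of area $J=kr+t$, with $0\le t<k$, the Young diagram has $2r$ rows of length $k$ followed by two rows of length $t$ (Theorem 2).
\item On a surface of any genus the same representations appear, with multiplicities given by Verlinde numbers (Theorem 3).
\end{itemize}
The undeformed results are recovered when $k\to\infty$.

Several mathematical works are close to ours. At generic $q$, moving a strand between two Jones--Wenzl projectors is the basic operation of the symmetric webs of Rose and Tubbenhauer \cite{RT}, and Sartori and Tubbenhauer obtain orthogonal quantum groups from webs with cups \cite{ST}. Steinacker showed that, at roots of unity, unitary representations of non-compact forms such as $\so^*(2N)$ are shifts of representations of the compact form \cite{steinacker}. In prime characteristic, Mathieu and Papadopoulo \cite{MP} and Foulle \cite{foulle} computed characters of $\mathrm{GL}_n$ and $\mathrm{Sp}_{2n}$ from the Verlinde formula. The Weyl group and the half-spin weights of $\so(2N)$ appear in a Cox ring whose Hilbert function is the $\SU(2)$ Verlinde formula \cite{SX,SV}. What we add is the action of the quantum algebra on the level $k$ intertwiners themselves, together with its complete decomposition.

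\section{Spin Networks and Surface States at Finite Level}

Fix $k\ge1$ and set
$$
\ell=k+2,\qquad q=e^{i\pi/\ell},\qquad [n]=\frac{\sin(n\pi/\ell)}{\sin(\pi/\ell)} .
$$
Then $[n]>0$ for $0<n<\ell$, and $[\ell-n]=[n]$. We will use the trigonometric identities
\be
\begin{gathered}
{}[2][x]=[x+1]+[x-1],\qquad [x][y+1]-[x+1][y]=[x-y],\\
[x+1][y+1]-[x][y]=[x+y+1],\qquad [x][y]-[m][x+y-m]=[x-m][y-m].
\end{gathered}
\label{qid}
\ee
Spins are labeled by the integers $n=2j$.

We work in the unitary $\SU(2)_k$ recoupling theory, and take the following standard facts from \cite{jones,wenzl,KL,turaev}. A strand is the spin $1/2$ object $V$, and $\id_n$ is the identity on $n$ strands. Invariant maps form finite-dimensional Hilbert spaces, with adjoint $\dagger$. They are generated by the cup $u$, which creates two strands in a singlet, and by its adjoint:\footnote{At $q=1$ one has $u=|\!\uparrow\downarrow\rangle-|\!\downarrow\uparrow\rangle$. The cap of \cite{KL} is $-u^\dagger$, and their variable is $A=q^{1/2}$.}
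\be
u^\dagger u=[2],\qquad (u^\dagger\otimes\id_1)(\id_1\otimes u)=(\id_1\otimes u^\dagger)(u\otimes\id_1)=-\id_1 .
\label{cup}
\ee
Put $e=uu^\dagger$. The Hermitian Jones--Wenzl projectors $p_n$ on $n$ strands start from $p_0=\id_0$ and $p_1=\id_1$. For $1\le n\le k$ they obey
\be
p_{n+1}=p_n\otimes\id_1-\frac{[n]}{[n+1]}\,(p_n\otimes\id_1)(\id_{n-1}\otimes e)(p_n\otimes\id_1),
\label{JW}
\ee
as well as the mirror image of this relation. The projector $p_n$ kills a cup on any two adjacent strands, and absorbs any smaller projector placed on consecutive strands. The truncation is the statement that $p_{k+1}=0$. We set $p_n=0$ for all $n>k$.

The images $V_n$ of $p_n$, $0\le n\le k$, are the irreducible objects. Every object is a direct sum of them, and
\be
V_a\otimes V_b=\bigoplus_c V_c,\qquad |a-b|\le c\le a+b,\quad a+b+c\le 2k,\quad a+b+c\ \text{even}.
\label{fusion}
\ee
We call the summand $V_c$ the \emph{channel} $c$. In particular, $V_k\otimes V_a=V_{k-a}$.

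\medskip

An elementary surface of arbitrary spin is described by $W=V_0\oplus\dots\oplus V_k$. At $q=1$, $W$ is the Fock space of two oscillators and $p_n$ is the symmetrizer. Creating a quantum then amounts to adding a strand and applying $\sqrt{n+1}\,p_{n+1}$. This description still makes sense at finite level, and we take it as a definition. Consider two adjacent legs with labels $(a,b)$, and write $P_{a,b}=p_a\otimes p_b$. We define three invariant operators on $W\otimes W$ by their action on $V_a\otimes V_b$:
\be
\begin{aligned}
E&=\sqrt{[a+1][b]}\;P_{a+1,b-1}P_{a,b},\\
F&=\sqrt{[a][b+1]}\;P_{a-1,b+1}P_{a,b}=E^\dagger,\\
B&=\sqrt{[a+1][b+1]}\;P_{a+1,b+1}(\id_a\otimes u\otimes\id_b)P_{a,b}.
\end{aligned}
\label{ops}
\ee
An operator is zero when a label of its target falls outside $\{0,\dots,k\}$. The operators $E$ and $F$ move one quantum of area between the legs, while $B$ adds one quantum to each. Being invariant, all three preserve the channel.

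\medskip\noindent\textbf{Lemma 1.} \emph{On $V_a\otimes V_b$ we have}
\be
[E,F]=[a-b],\qquad [B^\dagger,B]=[a+b+2]=[k-a-b],\qquad [F,B]=[E,B]=0 .
\label{twoleg}
\ee

\noindent\emph{Proof.} Let $X=P_{a,b}(\id_{a-1}\otimes e\otimes\id_{b-1})P_{a,b}$, with $X=0$ if $ab=0$. In $FE=[a+1][b]\,P_{a,b}P_{a+1,b-1}P_{a,b}$, the projector $p_{b-1}$ is absorbed, and we expand $p_{a+1}$ by (\ref{JW}). This step is valid for $a=k$ as well, since (\ref{JW}) holds with $p_{k+1}=0$. We treat $EF$ in the same way, and $BB^\dagger$ needs only absorption. The result is
\be
FE=[a+1][b]-[a][b]X,\qquad EF=[a][b+1]-[a][b]X,\qquad BB^\dagger=[a][b]X .
\label{quad}
\ee
In $B^\dagger B$ we expand both $p_{a+1}$ and $p_{b+1}$, which gives four terms. The term without $e$ contains a closed loop and gives $[2]$. Each term with one $e$ straightens to the identity by (\ref{cup}). The term with two factors $e$ gives $X$, because $(\id_1\otimes u^\dagger\otimes\id_1)(u\otimes u)=-u$. Therefore
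\be
B^\dagger B=[2][a+1][b+1]-[a][b+1]-[a+1][b]+[a][b]X=[a+b+2]+[a][b]X .
\label{BB}
\ee
The first two commutators follow from (\ref{quad}), (\ref{BB}) and (\ref{qid}).

Both $FB$ and $BF$ map $(a,b)$ to $(a,b+2)$, so we may assume $b+2\le k$. Absorbing the smaller projectors gives
\begin{align*}
BF&=[a]\sqrt{[b+1][b+2]}\;P_{a,b+2}(\id_{a-1}\otimes u\otimes\id_{b+1})P_{a,b},\\
FB&=[a+1]\sqrt{[b+1][b+2]}\;P_{a,b+2}(p_{a+1}\otimes\id_{b+1})(\id_a\otimes u\otimes\id_b)P_{a,b},
\end{align*}
where the first line is zero for $a=0$. Expand $p_{a+1}$ in the second line. The term without $e$ vanishes, since the cup then ends on $p_{b+2}$. In the other term we use $(e\otimes\id_1)(\id_1\otimes u)=-u\otimes\id_1$. This sign cancels the one in (\ref{JW}), and we obtain the first line. The mirror computation gives $EB=BE$. \hfill$\square$

\medskip

The equality $[a+b+2]=[k-a-b]$ is the source of the new structure. At $q=1$, the relation $[B^\dagger,B]=a+b+2$ defines $\su(1,1)$, and quanta can be created without end. At finite level the same relation defines a compact $U_q(\su(2))$, with Cartan generator $k-a-b$.

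We will also need the spectra of these operators. The second formula below deforms the spectrum of the cross operators found in \cite{GL}.

\medskip\noindent\textbf{Lemma 2.} \emph{On the channel $c$ of $V_a\otimes V_b$, with $m=(a+b-c)/2$, we have}
\be
BB^\dagger=[m][m+c+1],\qquad E^\dagger E=[b-m][a+1-m].
\label{spec}
\ee
\emph{Moreover:}
\begin{enumerate}
\item[(i)] \emph{$B^\dagger$ vanishes on this channel if and only if $c=a+b$.}
\item[(ii)] \emph{$E$ vanishes on this channel if and only if $c=a-b$, which requires $a\ge b$.}
\item[(iii)] \emph{If $a+b+c<2k$, then $B$ maps this channel isomorphically onto the channel $c$ of $V_{a+1}\otimes V_{b+1}$.}
\end{enumerate}

\noindent\emph{Proof.} We use induction on $m$. If $m=0$, the target of $B^\dagger$ has no channel $c$, so $B^\dagger=0$. If $m>0$, then $V_{a-1}\otimes V_{b-1}$ contains the channel $c$. On it, (\ref{twoleg}) and the induction hypothesis give
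$$
B^\dagger B=[2m+c]+[m-1][m+c]=[m][m+c+1].
$$
This number is positive, because $m+c+1=(a+b+c)/2+1\le k+1$. Channels have multiplicity one, so $B$ is an isomorphism between the two channels, and $BB^\dagger$ has the same eigenvalue. This proves the first formula, (i) and (iii). The second formula follows from $E^\dagger E=[a+1][b]-BB^\dagger$ and (\ref{qid}). Since $0\le m\le\min(a,b)$, it vanishes only for $m=b$, which is (ii). \hfill$\square$

\section{Intertwiners and the $U_q(\so(2N))$ Structure}

We now take a surface made of $N\ge2$ patches, with labels $n_1,\dots,n_N$ and total area $\area=\frac12\sum_i n_i$. For $0\le s\le k$ we define the Hilbert space
\be
\hh_s=\Hom(V_s,W^{\otimes N})=\bigoplus_{n_1,\dots,n_N}\Hom(V_s,V_{n_1}\otimes\dots\otimes V_{n_N}).
\ee
The intertwiner space $\hh_0$ is the sum, over all spins, of the Chern--Simons state spaces of the $N$-punctured sphere \cite{witten}. The algebra of gauge-invariant operators is
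$$
\End(W^{\otimes N})=\bigoplus_s\End(\hh_s).
$$

For $1\le i\le N-1$, let $E_i,F_i,B_i$ be the operators (\ref{ops}) acting on the legs $i,i+1$. We complete them by
\be
H_i=n_i-n_{i+1}\quad(1\le i\le N-1),\qquad E_0=B_1^\dagger,\qquad F_0=B_1,\qquad H_0=k-n_1-n_2 .
\label{gen}
\ee
Let $(C_{ij})_{0\le i,j\le N-1}$ be the Cartan matrix of $\so(2N)$. Its Dynkin diagram is the chain $1,2,\dots,N-1$, with the node $0$ attached to the node $2$. For $N=2$ it consists of two disconnected nodes. The fundamental weights $\omega_0,\omega_1$ are those of the two half-spin representations.

A unitary representation of the compact form of $U_q(\so(2N))$ consists of commuting Hermitian operators $H_i$ with integer spectrum, and of operators $F_i=E_i^\dagger$, such that
\be
[H_i,E_j]=C_{ij}E_j,\qquad [E_i,F_j]=\delta_{ij}[H_i],
\label{chev}
\ee
\be
[E_i,E_j]=0\quad(C_{ij}=0),\qquad E_i^2E_j-[2]E_iE_jE_i+E_jE_i^2=0\quad(C_{ij}=-1).
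\label{serre}
\ee
The operators $E_i,F_i$ with $i\ge1$, together with the $n_i$, generate the subalgebra $U_q(\lu(N))$. They preserve the area.

\medskip\noindent\textbf{Theorem 1.} \emph{The operators (\ref{ops}), (\ref{gen}) define a unitary representation of the compact form of $U_q(\so(2N))$ on each $\hh_s$. This representation is irreducible, with highest weight}
\be
(k-s)\,\omega_0+s\,\omega_1 .
\ee
\emph{Every gauge-invariant operator on $W^{\otimes N}$ is a polynomial in the generators.}

\medskip\noindent\emph{Proof.} The first relation in (\ref{chev}) records how the labels are shifted. Lemma 1 gives $[E_i,F_i]=[H_i]$ for all $i$, including $i=0$, and it gives $[E_1,F_0]=0$. Operators acting on disjoint pairs of legs commute. Up to taking adjoints, the remaining cases of (\ref{chev}) follow from
\be
[E_{i+1},F_i]=0,\qquad [E_{i+1},B_i]=0\qquad(1\le i\le N-2).
\label{threeleg}
\ee
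In each commutator, both operators add a strand to the middle leg $i+1$, one from the left and one from the right. Each outer leg is affected by only one of them. Let $n$ be the initial label of the middle leg. In either order of multiplication, the intermediate projector $p_{n+1}$ on that leg is absorbed by the final $p_{n+2}$. The intermediate projector on an outer leg equals its initial or its final projector, so it can be dropped as well. Both products thus reduce to the same diagram. Their numerical factors agree, since the middle leg contributes $\sqrt{[n+1][n+2]}$ in either order. This proves (\ref{threeleg}). The Serre relations (\ref{serre}) follow from (\ref{chev}) and unitarity, as shown in the appendix.

We turn to irreducibility. The common kernel of all the $E_i$ is spanned by vectors with definite labels. Let $\psi\ne0$ be such a vector. By Lemma 2(ii), we have $n_1\ge n_2\ge\dots\ge n_N$, and the first two legs are in the channel $n_1-n_2$. By Lemma 2(i), the condition $E_0\psi=0$ puts the same two legs in the channel $n_1+n_2$. Hence $n_2=\dots=n_N=0$ and $n_1=s$. The states with these labels form a line, which is indeed killed by all the $E_i$. On this line $H_0=k-s$, $H_1=s$, and the other $H_i$ vanish.

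Each $E_i$, $0\le i\le N-1$, lowers $\sum_j(j-1)n_j$ by one. Long products of the $E_i$ therefore vanish, and every non-zero invariant subspace meets their common kernel. The orthogonal complement of an invariant subspace is invariant, and the kernel is one-dimensional. So $\hh_s$ is irreducible.

Different values of $s$ give different highest weights, hence inequivalent representations. By the double commutant theorem, the generated algebra is $\bigoplus_s\End(\hh_s)$. \hfill$\square$

\medskip

Thus the intertwiners of all areas form the single multiplet $k\omega_0$, and its highest weight vector is the state of zero area.

\subsection{The Structure of Fixed-Area States}

Let $\hh_s^{\area}$ be the subspace of $\hh_s$ with area $\area$. It can be non-zero only if $\area-s/2$ is a non-negative integer, which we divide by $k$:
\be
\area=\frac s2+kr+t,\qquad r\ge0,\quad 0\le t<k .
\ee
Writing $k^p$ for $p$ rows of length $k$, we define the Young diagram
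\be
\lambda(\area,s)=
\begin{cases}
[\,k^{2r},\;t+s,\;t\,] & \text{if } t+s<k,\\[2pt]
[\,k^{2r+1},\;t,\;t+s-k\,] & \text{if } t+s\ge k .
\end{cases}
\label{young}
\ee

\noindent\textbf{Theorem 2.} \emph{If $\lambda(\area,s)$ has more than $N$ non-zero rows, then $\hh_s^\area=0$. Otherwise $\hh_s^\area$ is a unitary irreducible representation of $U_q(\lu(N))$ with highest weight $\lambda(\area,s)$. These representations are pairwise inequivalent. Every gauge-invariant operator that preserves the area is a polynomial in the generators of $U_q(\lu(N))$.}

\medskip\noindent\emph{Proof.} We classify the vectors $\psi\neq0$ with definite labels that are killed by $E_1,\dots,E_{N-1}$. By Lemma 2(ii), their labels are non-increasing. The main step is the implication
\be
n_i<k\quad\Longrightarrow\quad n_{i+2}=0\qquad(1\le i\le N-2).
\label{key}
\ee
We prove it with the help of the area-changing operator $B_i$.

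Write $(n_i,n_{i+1},n_{i+2})=(a,b,d)$, and suppose that $a<k$ and $d>0$. Since $E_i\psi=0$, the legs $i,i+1$ are in the channel $a-b$. Applying Lemma 2(iii) $b$ times, we get $\psi=B_i^{\,b}\varphi$, where $\varphi\neq0$ has labels $(a-b,0,d)$ on these three legs. The vector $\chi=E_{i+1}\varphi$ has labels $(a-b,1,d-1)$. It is non-zero, because $\|\chi\|^2=[d]\,\|\varphi\|^2$ by (\ref{quad}). From (\ref{threeleg}),
$$
B_i^{\,b}\chi=E_{i+1}\psi=0 .
$$
On the legs $i,i+1$, the vector $\chi$ involves only channels $c\le a-b+1$. After $y$ applications of $B_i$, with $0\le y\le b-1$, the labels of these legs are $(a-b+y,\,1+y)$. The sum of these two labels and $c$ is at most
$$
2(a-b+1+y)\le 2a<2k .
$$
By Lemma 2(iii), each of the $b$ applications is injective. Hence $\chi=0$, a contradiction. This proves (\ref{key}).

Let $\nu$ be the number of labels equal to $k$. Padding with zeros if necessary, (\ref{key}) shows that the labels are
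$$
(k^{\nu},a,b,0,\dots,0),\qquad k>a\ge b\ge0,
$$
with the pair $(a,b)$ in the channel $a-b$. Conversely, such a state is killed by all the $E_i$ with $i\ge1$. For $i\le\nu$ the receiving leg is full, for $i=\nu+1$ we use Lemma 2(ii), and for $i>\nu+1$ the giving leg is empty. Since $V_k\otimes V_c=V_{k-c}$, there is exactly one such state up to scale. It has $s=a-b$ if $\nu$ is even, and $s=k-(a-b)$ if $\nu$ is odd.

It remains to compute its area, $\area=(k\nu+a+b)/2$.
\begin{itemize}
\item If $\nu=2r$, then $\area=s/2+kr+b$. The allowed range is $0\le b<k-s$.
\item If $\nu=2r+1$, then $\area=s/2+kr+a$. The allowed range is $k-s\le a<k$.
\end{itemize}
The two ranges partition the possible remainders $t$. So $(\area,s)$ determines $(\nu,a,b)$ uniquely, and the labels are those of (\ref{young}). The common kernel in $\hh_s^\area$ is therefore a line if this diagram has at most $N$ non-zero rows, and is zero otherwise.

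Irreducibility, or vanishing, follows as in Theorem 1. The diagram determines both $\area$ and $s$, so the representations are inequivalent. The double commutant theorem gives the last statement. \hfill$\square$

\medskip

For intertwiners of area $J=kr+t$, the highest weight is
\be
[\,\underbrace{k,\dots,k}_{2r},\;t,\;t,\;0,\dots,0\,].
\ee
As long as $J\le k$, this is the diagram $[J,J]$ of \cite{FL1}. Beyond that value the first two legs are full, and the remaining area passes to the next pair of legs, then to the following one. The process ends at the maximal area $k\lfloor N/2\rfloor$.

\subsection{Counting States and Classical Limit}

The weight spaces of $\hh_s$ are the recoupling spaces at fixed spins. The Verlinde numbers of the sphere are therefore the weight multiplicities of the irreducible representation $(k-s)\omega_0+s\omega_1$. With $\theta_m=m\pi/\ell$, the Verlinde formula \cite{verlinde} reads
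$$
\dim\Hom(V_s,V_{n_1}\otimes\dots\otimes V_{n_N})=\frac2\ell\sum_{m=1}^{k+1}\sin\theta_m\,\sin\big((s+1)\theta_m\big)\prod_{i=1}^N\frac{\sin\big((n_i+1)\theta_m\big)}{\sin\theta_m}.
$$
Summing over each $n_i$ from $0$ to $k$ gives the character
\be
\mathrm{Tr}_{\hh_s}\prod_i x_i^{n_i}=\frac2\ell\sum_{m=1}^{k+1}\sin\theta_m\,\sin\big((s+1)\theta_m\big)\prod_{i=1}^N\frac{1-(-1)^m x_i^{\ell}}{1-2x_i\cos\theta_m+x_i^2}.
\label{char}
\ee
Its part of degree $2\area$ is the character of the irreducible $U_q(\lu(N))$ representation $\lambda(\area,s)$. This type A character formula is a root-of-unity counterpart of those in \cite{MP}. Setting all $x_i=1$ and $s=0$, we get
\be
\dim\hh_0=\frac2\ell\sum_{m\ \mathrm{odd}}\frac{\sin^2\theta_m}{(1-\cos\theta_m)^N},
\ee
where the sum runs over $1\le m\le k+1$.

At level $1$ this dimension is $2^{N-1}$. We find the half-spin representation, whose area eigenspaces are the exterior powers $\Lambda^{2J}\mathbb{C}^N$. For $k=2$ and $N=4$, the areas $J=0,\dots,4$ contribute $1+6+20+6+1=34$ states. This is one less than the dimension of the representation $2\omega_0$ of the classical $\so(8)$, so the multiplets are in general smaller than their classical namesakes. The same happens at fixed area. For $k=2$, $N=6$ and $J=3$, the diagram is $[2,2,1,1]$, and the weight $(1,\dots,1)$ has multiplicity $4$. Its multiplicity is $9$ in the classical representation with this diagram, and $5$ in the undeformed intertwiner space $[3,3]$.

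\medskip

Now let $k\to\infty$ with the labels fixed. The truncation is eventually inactive, and the recoupling coefficients are continuous at $q=1$. If $\xi_i,\eta_i$ are the two oscillators of the leg $i$, the matrix elements of (\ref{ops}) tend to those of
$$
E_i=\xi_i^\dagger\xi_{i+1}+\eta_i^\dagger\eta_{i+1},\qquad B_i=\xi_i^\dagger\eta_{i+1}^\dagger-\eta_i^\dagger\xi_{i+1}^\dagger .
$$
These are the cross operators of \cite{GL} and the pair creation operators of \cite{FL2}. Although $H_0$ diverges, $[H_0]=[n_1+n_2+2]$ tends to $n_1+n_2+2$. The compact relations thus turn into those of $\so^*(2N)$, in agreement with the general mechanism of \cite{steinacker}.

\subsection{Diffeomorphisms from the Quantum Weyl Group}

In Chern--Simons theory the diffeomorphisms of the punctured surface act on the states. The basic one is the half-turn $R_i$ that exchanges two neighboring punctures. It is gauge-invariant and preserves the area, so by Theorem 2 it belongs to the image of $U_q(\lu(N))$. We now identify it. At generic $q$ the corresponding identity is known \cite{TL,RT}.

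Let $|a,b;c\rangle$ be the normalized trivalent vertex, that is, $p_c$ followed by $m=(a+b-c)/2$ nested cups and by $P_{a,b}$. For one of the two senses of rotation, the half-turn acts as \cite{KL}
\be
R\,|a,b;c\rangle=(-1)^m\,q^{(c(c+2)-a(a+2)-b(b+2))/4}\,|b,a;c\rangle .
\label{R}
\ee
The vertex $|a,b;c\rangle$ is a positive multiple of $B^m|a-m,b-m;c\rangle$. When $m=0$, the matrix elements of $E$ between these vertices are non-negative by (\ref{ops}). The same then holds for all $m$, because $E$ commutes with $B$. By (\ref{spec}), the vertices with fixed $a+b$ and $c$ form the standard orthonormal basis of the $U_q(\su(2))$ multiplet of spin $c/2$, with weight $h=a-b$.

Lusztig's quantum Weyl group element is defined on vectors of weight $h$ by
$$
T=\sum_{x-y+z=h}(-1)^y\,q^{y-xz}\,\frac{F^x}{[x]!}\frac{E^y}{[y]!}\frac{F^z}{[z]!}.
$$
Here $0\le x,y,z\le k$ suffices, since $c\le k$, so no denominator vanishes. Its action on the multiplet is \cite[Prop.~5.2.2]{lusztig}
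$$
T\,|a,b;c\rangle=(-1)^{(c-h)/2}\,q^{(c(c+2)-h(h+2))/4}\,|b,a;c\rangle .
$$
The dependence on the channel is the same as in (\ref{R}). Comparing the two formulas, we obtain, on states with labels $(n_i,n_{i+1})=(a,b)$,
\be
R_i=(-1)^{b}\,q^{-ab/2-b}\;T_i .
\ee
Up to a phase that depends only on the spins, the exchange of two punctures is the quantum Weyl reflection of $U_q(\lu(N))$. This gives an exact meaning, at finite level, to the link between $\U(N)$ and diffeomorphisms proposed in \cite{GL}.

The node $0$ provides one more reflection. It reverses $H_0$ and keeps $H_1$ fixed, so it sends $(n_1,n_2)$ to $(k-n_2,k-n_1)$. The familiar invariance of the Verlinde numbers under permutations and under an even number of flips $n\to k-n$ is thus the Weyl symmetry of a single $U_q(\so(2N))$ multiplet.

\section{About Surfaces of Higher Genus}

Consider a closed oriented surface of genus $g$, with its $N$ punctures placed in a disk. Each handle adds a loop to the vertex. Summed over the spins of the punctures, the Chern--Simons state space is \cite{witten,turaev}
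\be
\hh^{(g)}=\Hom\big(V_0,\;W^{\otimes N}\otimes Z^{\otimes g}\big),\qquad Z=\bigoplus_{c=0}^kV_c\otimes V_c .
\label{genus}
\ee
Our generators act on the factor $W^{\otimes N}$. Let $\mm_{g,s}=\Hom(V_0,V_s\otimes Z^{\otimes g})$ be the state space of the same surface with a single puncture of label $s$. By the Verlinde formula, its dimension is
\be
d_g(s)=\Big(\frac\ell2\Big)^{g-1}\sum_{m=1}^{k+1}\frac{\sin\big((s+1)\theta_m\big)}{\sin^{2g-1}\theta_m}.
\ee
It vanishes for odd $s$. On the sphere $d_0(s)=\delta_{s,0}$, and on the torus $d_1(s)=k+1-s$ for even $s$.

\medskip\noindent\textbf{Theorem 3.} \emph{The space $\hh^{(g)}$ is a unitary representation of $U_q(\so(2N))$, in which the irreducible representation $(k-s)\omega_0+s\omega_1$ has multiplicity $d_g(s)$. Its subspace of area $\area$ decomposes under $U_q(\lu(N))$ as}
\be
\bigoplus_s\;\hh_s^\area\otimes\mm_{g,s},
\ee
\emph{where $\hh_s^\area$ is given by Theorem 2. The commutant of $U_q(\lu(N))$ on this subspace is $\bigoplus_s\End(\mm_{g,s})$, the sum running over the $s$ for which $\hh_s^\area\neq0$.}

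\medskip\noindent\emph{Proof.} Decomposing $W^{\otimes N}$ into irreducible objects in (\ref{genus}) gives the orthogonal sum $\hh^{(g)}=\bigoplus_s\hh_s\otimes\mm_{g,s}$. The generators act on the first factor only. The statements follow from Theorems 1 and 2 and Schur's lemma. \hfill$\square$

\medskip

The algebra is therefore the same for all topologies, as anticipated in \cite{GL}, and the genus fixes the multiplicities. Theorem 3 also determines all boundary dynamics that commute with $U_q(\lu(N))$. On the sphere, such a Hamiltonian is a function of the area. In genus $g$, it consists of one arbitrary Hermitian matrix of size $d_g(s)$ for each allowed pair $(\area,s)$.

The observables attached to the handles can be reached by adding legs. By (\ref{genus}), $\hh^{(g)}$ is the subspace of the intertwiner space with $N+2g$ legs on which
$$
H_{N+1}=H_{N+3}=\dots=H_{N+2g-1}=0 .
$$
By Theorem 1, $U_q(\so(2N+4g))$ gives all operators on that larger space. Its elements that commute with these $g$ constraints therefore give all operators on $\hh^{(g)}$.

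\section{Outlook}

We have extended the $\lu(N)$ structure of intertwiners to the remaining unitary deformations of $\SU(2)$ spin networks. The bound on the spins is compatible with the algebra, and it turns the infinite tower of area sectors into one finite multiplet of a compact quantum group. Our results are kinematical, and the level is held fixed throughout. Several questions remain open.

\begin{itemize}
\item Coherent intertwiners are built from orbits of $\U(N)$ and $\mathrm{SO}^*(2N)$ \cite{FL2,GS}. Their finite-level analogues should describe curved polyhedra with $N$ faces, extending the tetrahedra of \cite{HHP}.
\item The generators (\ref{ops}) act directly on truncated spin networks. They could be used to write the Hamiltonian constraint of three-dimensional Euclidean gravity with a positive cosmological constant, along the lines followed for real $q$ (see \cite{BDGP} and references therein).
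\item A Chern--Simons horizon with $N$ punctures and a given sum of spins is one irreducible multiplet. It would be useful to relate the multiplets at different $N$ and $k$, since both vary in the counting of black hole states.
\end{itemize}

\appendix

\section{The Serre Relations from Unitarity}

We derive (\ref{serre}) from (\ref{chev}). Fix $i\neq j$, and let $S$ be the left-hand side of the corresponding relation in (\ref{serre}). We first recall the standard check that $S$ commutes with every $F_m$. For $m\ne i,j$ this is immediate.

If $C_{ij}=0$, then $S=[E_i,E_j]$ and $[S,F_i]=\big[[H_i],E_j\big]=0$. The same holds for $F_j$.

If $C_{ij}=-1$, then on a vector with $H_j=h$ we have
$$
[S,F_j]=\big([h]-[2][h-1]+[h-2]\big)E_i^2=0 .
$$
On a vector with $H_i=h$ we have
\begin{align*}
[E_i^2E_j,F_i]&=\big([h+1]+[h-1]\big)E_iE_j=[2][h]\,E_iE_j,\\
[E_iE_jE_i,F_i]&=[h+1]\,E_jE_i+[h]\,E_iE_j,\\
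[E_jE_i^2,F_i]&=\big([h+2]+[h]\big)E_jE_i=[2][h+1]\,E_jE_i .
\end{align*}
Adding these with the coefficients $1,-[2],1$ gives $[S,F_i]=0$.

Now $S^\dagger$ is a polynomial in the $F_m$, so $S$ commutes with $S^\dagger$ and is a normal operator. It is also nilpotent, because it shifts the bounded labels $(n_1,\dots,n_N)$ by a fixed non-zero vector. A normal nilpotent operator on a Hilbert space is zero, so $S=0$. The relations for the $F_i$ follow by taking adjoints.

\end{document}
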